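\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,theorem}
\theoremstyle{change}
\theorembodyfont{\normalfont\itshape}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{prop}[lemma]{Proposition.}
\newtheorem{theorem}[lemma]{Theorem.}
\theorembodyfont{\normalfont}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}{\bfseries #1}}{\end{numbered}}
\newenvironment{proof}{\par\noindent{\em Proof. }}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{center}
{\LARGE Fa\`a di Bruno formulae and\\[4pt] combinatorial Dyson--Schwinger systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
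\end{center}

\begin{abstract}\footnotesize
The Green function of a finitary polynomial endofunctor satisfies a Fa\`a di
Bruno formula, and therefore generates a sub-bialgebra. We determine how far
this theorem extends, and prove a converse. We allow systems of combinatorial
Dyson--Schwinger equations with any number of unknowns and coupling constants,
arbitrary power series, and $B_+$-operators shared between degrees and between
equations. For an irreducible nonlinear system, three conditions are
equivalent: the solution generates a Hopf subalgebra; it satisfies a Fa\`a di
Bruno formula; the system has a renormalisation group. This holds as stated
for one coupling constant and for graded systems, and in general once a linear
bound is added to the first condition. Examples show that none of the
hypotheses can be dropped. We deduce that in the bialgebra of $P$-trees the
operadic grading is forced, and we classify the strongly connected nonlinear
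systems of Foissy's type, in arbitrary degrees and with any number of coupling
constants.
\end{abstract}

{\footnotesize\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Bergbauer and Kreimer~\cite{BK} showed that for the equation
$$
G=1+\sum_{m\geq1}w_m\alpha^mB_+(G^{m+1})
$$
the coefficients of the solution generate a Hopf subalgebra of the
Connes--Kreimer Hopf algebra of trees. Kock~\cite{Kock} explained this in terms
of a finitary polynomial endofunctor $P$ over groupoids. The equation
$X\simeq1+P(X)$ is solved by the groupoid of $P$-trees. The corresponding Green
function, graded by leaves, satisfies the Fa\`a di Bruno formula of
G\'alvez-Carrillo, Kock and Tonks~\cite{GKT}, and so generates a sub-bialgebra.
Taking core carries it to the Connes--Kreimer Hopf algebra. The description by
trees has since been extended to $\infty$-groupoids~\cite{GHK}, and the formula
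to all coloured operads~\cite{KW}. Formulae of the same kind hold for Feynman
graphs~\cite{vS,Prinz}. Olson-Harris and Yeats~\cite{OHY} derive them, together
with the renormalisation group equation, for systems with an invariant charge.

These results give sufficient conditions for the solution to generate a
sub-bialgebra. Necessary conditions are due to Foissy. He settled the equation
$X=\alpha B_+(f(X))$ in~\cite{F08}, and systems of such equations
in~\cite{F10}. In~\cite{F14} he treated single equations with operators of
several degrees, and systems in which every equation contains an operator of
degree~$1$. For several coupling constants he constructed families of
examples~\cite{F20}. In all these papers each operator has one degree and
occurs in one equation. This excludes most equations obtained by taking core,
including the one displayed above.

\bigskip

Here we consider general systems $X=\sum_dB_+^d(F_d(\alpha,X))$, in which $X$,
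$\alpha$ and the $F_d$ are vectors. The homogeneity behind the operadic grading
is replaced by a first-order differential equation for the $F_d$, which we call
a renormalisation group. Every system with a renormalisation group satisfies a
Fa\`a di Bruno formula and generates a Hopf subalgebra (Theorem~\ref{suff}).
The main result, Theorem~\ref{main}, is the converse: {\em an irreducible
nonlinear system generates a Hopf subalgebra only if it has a renormalisation
group}. The proviso is that for several coupling constants entering
transcendentally, a linear bound on the comultiplication is required; this
bound is also necessary. No form is assumed for the $F_d$. The systems in
question are parametrised by pre-Lie algebroids (Theorem~\ref{flat}), and there
are new ones already with one unknown and one $B_+$-operator.

Three consequences bear directly on the works just cited. For a strongly
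connected nonlinear $P$, the theorem of~\cite{Kock} is optimal inside the
bialgebra of $P$-trees: a grading yields a sub-bialgebra precisely when it
refines the operadic one (Theorem~\ref{Ptrees}). For a single nonlinear
equation with one coupling constant, the Hopf subalgebra is always the Fa\`a di
Bruno Hopf algebra up to finite codimension, though not always up to
isomorphism (\ref{codim}, \ref{notiso}). And for strongly connected nonlinear
systems, Foissy's classification holds without the degree-$1$ hypothesis and
for any number of coupling constants (Theorem~\ref{graded}).

One would like the converse for all systems, but that statement is false, for
three separate reasons. Irreducible linear systems with one coupling constant
obey a discrete version of it (Theorem~\ref{linear}). For reducible systems,
and for linear systems with several coupling constants, we obtain only the
criterion~\ref{crit}, and no classification. The arguments are algebraic; the
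groupoid equivalences of~\cite{Kock} and~\cite{GKT} are used as they stand.

\bigskip

Several tools are borrowed. The expansion of the solution is Butcher's theory
of elementary differentials~\cite{Butcher}, linked to renormalisation by
Brouder~\cite{Brouder} and to pre-Lie algebras by Chapoton and
Livernet~\cite{CL}. The use of pre-Lie algebras for the present problem is
Foissy's. Dugan, Foissy and Yeats~\cite{DFY} relate Hopf subalgebras to
renormalisation group equations, for sequences of trees that need not solve any
equation. We also use central polynomials for
matrices~\cite{Formanek,Razmyslov}, and estimates in the spirit of Izumi's
theorem~\cite{Izumi} relating ranks to linear inequalities of orders.

Section~\ref{sec:DSE} sets up the equations, and Section~\ref{sec:one} previews
the theory in one variable. Section~\ref{sec:RG} proves sufficiency.
Section~\ref{sec:mult} prepares for the main results, which are in
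Section~\ref{sec:main}. These are applied to $P$-trees in Section~\ref{sec:P}
and to Foissy's systems in Section~\ref{sec:Foissy}. The counterexamples are in
Section~\ref{sec:limits}.

\section{Systems of combinatorial Dyson--Schwinger equations}\label{sec:DSE}

\begin{para}{Notation.}
The ground field $\kk$ has characteristic zero. There are coupling constants
$\alpha=(\alpha_1,\dots,\alpha_r)$ and variables $x=(x_1,\dots,x_n)$. Put
$R=\kk[[\alpha]]$, with maximal ideal $\mm$ and fraction field $K$, and put
$S=R[[x]]$. The order $\ord f$ of a series, or of a vector of series, is the
least total degree of a monomial in it; $\ord0=\infty$. We write $f^\circ$ for
the restriction of $f$ to $x=0$. Primes denote derivatives in $x$, so that $v'$
is the Jacobian matrix of $v\in S^n$. We put $\partial_j=\partial/\partial x_j$
and $\partial_u=\sum u_j\partial_j$. A {\em coupling vector field} is an
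operator $\sum b_k\,\partial/\partial\alpha_k$ with $b_k\in K$.
\end{para}

\begin{para}{Systems.}
Let $\HH$ be the Connes--Kreimer Hopf algebra~\cite{CK} of rooted trees with
nodes labelled in a set $D$. It is the polynomial algebra on the isomorphism
classes of such trees. The operator $B_+^d$ grafts a forest onto a new root
labelled $d$, and the comultiplication is determined by
$\Delta B_+^d=B_+^d\otimes1+(\mathrm{id}\otimes B_+^d)\Delta$.
A {\em system} is an equation
\begin{equation}\label{DSE}
X=\sum_{d\in D}B_+^d\big(F_d(\alpha,X)\big),\qquad F_d\in S^n,
\end{equation}
for a vector $X\in\HH[[\alpha]]^n$ without constant term. To keep all sums
finite, we require that the entries of $F_d$ lie in $(\alpha)+(x)^2$, and that
only finitely many $F_d$ have order below any given bound. Equations
$G=1+\cdots$ are included by putting $G=1+X$. The system is {\em nonlinear} if
some $F_d''\neq0$. It is {\em algebraic} if the Taylor coefficients in $x$ of
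the $F_d$ are algebraic over $\kk(\alpha)$. This includes the graded case
$F_d=\alpha^{|d|}f_d(x)$.
\end{para}

\begin{para}{Elementary differentials.}
For a tree $t=B_+^d(t_1\cdots t_m)$ define recursively
$F_t=F_d^{(m)}(F_{t_1},\dots,F_{t_m})$. Let $L\subset S^n$ be the $\kk$-span of
the $F_t$. Induction with the identity
$$
\partial_u\big(v^{(m)}(u_1,\dots,u_m)\big)
=v^{(m+1)}(u,u_1,\dots,u_m)+\sum_iv^{(m)}(u_1,\dots,\partial_uu_i,\dots,u_m)
$$
shows that $L$ is the smallest subspace containing the $F_d$ and closed under
the product $(u,v)\mapsto\partial_uv=v'u$.

More than half of the nodes of a tree have at most one child, and each of these
contributes at least $1$ to $\ord F_t$. A node with label $d$ and $m$ children
contributes at least $\ord F_d-m$. So only finitely many $F_t$ have order below
a given bound.
\end{para}

\begin{lemma}
The system has the unique solution $X=\sum_tX_t\,t$, where
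$X_t=F_t^\circ/|\Aut t|$, and
\begin{equation}\label{coprod}
\Delta X=X\otimes1+\sum_t\frac{F_t(\alpha,X)}{|\Aut t|}\otimes t.
\end{equation}
\end{lemma}

\begin{proof}
(Cf.~\cite{Butcher,Brouder}.) By Taylor's formula and induction on the number
of nodes, the equation $Y=\sum_dB_+^d(F_d(\alpha,x+Y))$ has the unique solution
$Y=\sum_tF_t\,t/|\Aut t|$. For the first claim put $x=0$. Applying $\Delta$ to
\eqref{DSE} shows that $\Delta X-X\otimes1$ solves the same equation, with
$x=X\otimes1$ and the operators acting on the right-hand factor.
\end{proof}

\begin{para}{Hopf systems.}
Write $X=\sum_kc_k\alpha^k$. Let $V_N$ be the span of the entries of the $c_k$
of total degree $|k|\leq N$, and let $\HH_X$ be the algebra generated by all
the $V_N$. The system is {\em Hopf} if $\Delta\HH_X\subset\HH_X\otimes\HH_X$;
closure under the antipode is then automatic. The left-hand factors in
\eqref{coprod} have coefficients in $\HH_X$, and the combinations of trees
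lying in $\HH_X$ are those in $\bigcup V_N$. So the system is Hopf precisely
when for each $N$ there is an $M$ with
\begin{equation}\label{NM}
\Delta V_N\subset\HH_X\otimes(\kk+V_M).
\end{equation}
It is {\em Hopf with a linear bound} if one can take $M=CN$ for a constant $C$.
\end{para}

\begin{para}{Irreducible systems.}\label{irred}
The system is {\em nonredundant} if $X_1,\dots,X_n$ are linearly independent
over $R$, that is, if $L^\circ$ spans $K^n$. In that case each $\partial_j$ is
a $K[[x]]$-linear combination of operators $\partial_u$ with $u\in L$.

A nonredundant system is {\em irreducible} if the $K$-algebra $M_n(K)$ is
generated by the Taylor coefficients of the Jacobians $F_d'$, together with the
matrices in $M_n(\kk)$ that preserve $\sum_d\kk F_d$. By Burnside's theorem,
this says that these matrices have no common invariant subspace, other than
zero and the whole space, over the algebraic closure of $K$.

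Every single equation with $X\neq0$ is irreducible. For a second class of
examples, call a system {\em separated} if $D=\bigsqcup D_i$, where $F_d$ is a
multiple of the basis vector $e_i$ for $d\in D_i$. Draw an arrow $i\to j$ when
$\partial_jF_d\neq0$ for some $d\in D_i$. If all $X_i\neq0$ and this graph is
strongly connected, then the system is irreducible. Indeed, the $X_i$ involve
disjoint sets of trees, the matrix units $E_{ii}$ preserve $\sum\kk F_d$, and
each arrow then supplies $E_{ij}$.
\end{para}

For $f\in K[[x]]$, the expression $f(X)$ makes sense as an infinite $K$-linear
combination of forests. For $f\in S$ it lies in $\HH[[\alpha]]$, and
$\ord f\leq\ord f(X)$.

\begin{lemma}\label{subst}
For a nonredundant system, $f\mapsto f(X)$ is injective on $K[[x]]$, and there
is a constant $C$ with $\ord f(X)\leq C\ord f$ for $f\in S$.
\end{lemma}

\begin{proof}
Choose trees $t_1,\dots,t_n$ such that the matrix $T$ with columns $X_{t_i}$
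has nonzero determinant, and put $C=\ord\det T\geq1$. Sending $t_i$ to a
variable $y_i$, and all other trees to zero, takes $f(X)$ to $f(Ty)$. This
gives injectivity. If $f_m$ is the part of $f$ of degree $m$ in $x$, then the
coefficients of $(\det T)^mf_m(x)$ are $R$-linear combinations of those of
$f_m(Ty)$. So if $\alpha^kx^l$ occurs in $f$, then $\ord f(X)\leq|k|+C|l|$.
\end{proof}

\begin{prop}\label{crit}
A nonredundant system is Hopf if and only if, for each $N$, $\ord v^\circ$ is
bounded on $\{v\in L:\ord v\leq N\}$. It is Hopf with a linear bound if and
only if $\ord v^\circ\leq C\ord v$ on $L$ for some $C$. The two conditions are
sufficient also for redundant systems.
\end{prop}

\begin{proof}
Let $\phi$ be a linear form on $\HH$ supported on finitely many trees, and put
$v=\sum\phi(t)F_t/|\Aut t|$. Every $v\in L$ arises in this way, and
\begin{equation}\label{phi}
\phi(X)=v^\circ,\qquad(\mathrm{id}\otimes\phi)\Delta X=v(X).
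\end{equation}
Condition \eqref{NM} involves finitely many trees. It says that
$\mathrm{id}\otimes\phi$ kills $\Delta V_N$ whenever $\phi$ kills $V_M$, that
is, that $\ord v(X)\leq N$ implies $\ord v^\circ\leq M$. Now use
$\ord v\leq\ord v(X)$ for sufficiency, and Lemma~\ref{subst} for necessity.
\end{proof}

\section{Equations in one variable; outline of the theory}\label{sec:one}

In this section $n=r=1$. The following is a special case of Theorem~\ref{main}.

\begin{theorem}
A nonlinear equation with nonzero solution is Hopf if and only if there are
$\gamma,b\in\kk((\alpha))$ such that
\begin{equation}\label{RG1}
(1+\gamma x)\frac{\partial F_d}{\partial x}
=\gamma F_d+b\,\frac{\partial F_d}{\partial\alpha}\qquad\text{for all }d.
\end{equation}
\end{theorem}

\begin{para}{The idea.}
The series $z$ with $zL\subset L$ form a ring $Z$, which contains $F_d''L$. So
for a nonlinear equation, $L$ and $Z$ each contain a nonzero multiple of the
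other. By~\ref{crit}, the Hopf condition makes $Z$ embed topologically in
$\kk[[\alpha]]$. Any two elements of $Z$ are then functionally dependent, so
that on $Z$ a change of $x$ can be traded for a change of $\alpha$. Carried
back to $L$, this is \eqref{RG1}. The proof in Sections~\ref{sec:mult}
and~\ref{sec:main} follows this plan.
\end{para}

\begin{para}{Examples.}\label{ex1}
The Bergbauer--Kreimer equations have $\gamma=1$ and $b=\alpha$. For
$F=\alpha f(x)$, condition \eqref{RG1} becomes the differential equation
$(1+\gamma x)f'=(\gamma+b/\alpha)f$ of~\cite{F08}. In general, for
$F=\sum p_mx^m/m!$ and $\beta=b\,\partial/\partial\alpha$, it reads
\begin{equation}\label{rec}
p_{m+1}=\beta p_m+(1-m)\gamma p_m.
\end{equation}
So any $\gamma\in R$ and $b,p_0\in\mm$ define a Hopf equation. The choice
$\gamma=1$, $b=\alpha^2$, $p_0=\alpha$ gives
$$
G=1+B_+\Big(\frac{\alpha G}{1-\alpha\log G}\Big),
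$$
which has neither of the two previous forms. Poles can occur: for
$F=(x+\alpha^2)^2$ the only solution of \eqref{RG1} is $\gamma=0$,
$b=1/(2\alpha)$.
\end{para}

\section{Renormalisation groups and Fa\`a di Bruno formulae}\label{sec:RG}

\begin{para}{Renormalisation groups.}
Given matrices $\gamma_1,\dots,\gamma_n\in M_n(K)$ and coupling vector fields
$\beta_1,\dots,\beta_n$, define operators on $K[[x]]^n$ by
$$
\Lambda_jv=v'\,(e_j+\gamma_jx)-\gamma_jv-\beta_jv.
$$
We call $(\gamma,\beta)$ a {\em renormalisation group} of the system if
$\Lambda_jF_d=0$ for all $j$ and $d$. The $\gamma_j$ play the role of anomalous
dimensions and the $\beta_j$ that of beta functions. Note that $\Lambda_jv$ is
the Lie bracket of the vector fields $\zeta_j=\partial_{e_j+\gamma_jx}-\beta_j$
and $\partial_v$.

Differentiation gives
$(\Lambda_jv)'u=v''(e_j+\gamma_jx,u)+v'\gamma_ju-\gamma_jv'u-(\beta_jv)'u$.
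Adding $v'\Lambda_ju$, we find
\begin{equation}\label{der}
\Lambda_j(v'u)=(\Lambda_jv)'u+v'\Lambda_ju.
\end{equation}
So a renormalisation group satisfies $\Lambda_jL=0$, and in particular
\begin{equation}\label{RG0}
(\partial_jv)^\circ=\gamma_jv^\circ+\beta_jv^\circ
\qquad\text{for all $v\in L$ and all $j$.}
\end{equation}
\end{para}

\begin{para}{Fa\`a di Bruno formulae.}
Let $\bar\alpha\in K[[x]]^r$ and $\Gamma\in M_n(K[[x]])$ satisfy
$\bar\alpha^\circ=\alpha$ and $\Gamma^\circ=1$. For $f\in K$, define
$f(\bar\alpha)\in K[[x]]$ by Taylor expansion around $\alpha$. A {\em Fa\`a di
Bruno formula} for the system is an identity
\begin{equation}\label{FdB}
\Delta X=X\otimes1+\sum_t\Gamma(X)\,X_t\big(\bar\alpha(X)\big)\otimes t.
\end{equation}
When $\Gamma$ and $\bar\alpha$ have entries in $S$, this reads
$$
\Delta X_i=X_i\otimes1+\sum_{j,k}\Gamma_{ij}(X)\,\bar\alpha(X)^k\otimes(c_k)_j.
$$
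The case $\Gamma=1+x$, $\bar\alpha=\alpha(1+x)$ is
$\Delta G=G\otimes1+\sum_{k\geq1}\alpha^kG^{k+1}\otimes c_k$, the core of the
formula in~\cite{GKT,Kock}.
\end{para}

Since $\gamma$ and $\beta$ may have poles, the Hopf property requires an
estimate.

\begin{lemma}\label{cauchy}
Split the variables of $\kk[[y,z]]$ into two groups as indicated, and let
$h\in\kk[[y,z]]$ have $h(y,0)\neq0$. Let $g$ be a vector of series such that
the entries of each $h\,\partial g/\partial z_j$ lie in the ideal generated by
the entries of $g$, the $\partial g/\partial y_i$ and the
$z_k\,\partial g/\partial z_l$. Then $\ord g(y,0)\leq C\ord g$, where
$C=\ord h(y,0)+2$.
\end{lemma}

\begin{proof}
Let $\nu$ be the order with weight $1$ on the $y_i$ and weight $C$ on the
$z_j$. Then $\nu(h)=C-2$, and the elements of the ideal have
$\nu\geq\nu(g)-1$. For $g\neq0$ it follows that
$\nu(\partial g/\partial z_j)>\nu(g)-C$. So no monomial of least weight in $g$
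involves $z$, and $\ord g(y,0)=\nu(g)\leq C\ord g$.
\end{proof}

\begin{theorem}\label{suff}
A system with a renormalisation group satisfies a Fa\`a di Bruno formula, and
is Hopf with a linear bound.
\end{theorem}

\begin{proof}
The vectors $e_j+\gamma_jx$ form a basis of $K[[x]]^n$, so
$x=\sum y_j(e_j+\gamma_jx)$ with $y_j\in(x)$. Put $\gamma_y=\sum y_j\gamma_j$,
$\beta_y=\sum y_j\beta_j$ and $\mathcal E=\sum x_j\partial_j$. Every $v\in L$
satisfies $\sum y_j\Lambda_jv=0$, that is,
$$
(\mathcal E-\beta_y)v=\gamma_yv.
$$
The operators $\beta_y$ and $\gamma_y$ raise the degree in $x$, so this
equation has exactly one solution for each initial value $v^\circ\in K^n$. Let
$\Gamma$ be the matrix solution with $\Gamma^\circ=1$. Similarly, let
$\bar\alpha$ solve $(\mathcal E-\beta_y)\bar\alpha=0$ with
$\bar\alpha^\circ=\alpha$. By the chain rule, the derivation
$\mathcal E-\beta_y$ kills $v^\circ(\bar\alpha)$. Uniqueness gives
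\begin{equation}\label{transport}
v=\Gamma\,v^\circ(\bar\alpha)\qquad(v\in L),
\end{equation}
and \eqref{coprod} becomes \eqref{FdB}.

Let $h\in R$ be a common denominator of the coefficients of the $\gamma_j$ and
$\beta_j$. Because $h\Lambda_jv=0$, Lemma~\ref{cauchy} applies to each
$v\in L$, with $(y,z)=(\alpha,x)$. Thus $\ord v^\circ\leq C\ord v$, and
Proposition~\ref{crit} applies.
\end{proof}

\begin{prop}\label{back}
For a nonredundant system, any $(\gamma,\beta)$ satisfying \eqref{RG0} is a
renormalisation group. Such a pair exists if the system satisfies a Fa\`a di
Bruno formula.
\end{prop}

\begin{proof}
By \eqref{RG0}, the entries of $\Lambda_jL$ lie in $(x)$. Suppose that they lie
in $(x)^m$, where $m\geq1$. By \eqref{der}, so do those of
$\partial_u\Lambda_jv$ for $u,v\in L$, and hence those of each
$\partial_i\Lambda_jv$. So the entries of $\Lambda_jL$ lie in $(x)^{m+1}$. By
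induction they vanish.

Next, \eqref{FdB} and \eqref{coprod} imply \eqref{transport}, by
Lemma~\ref{subst}. Differentiation at $x=0$ gives \eqref{RG0}, with
$\gamma_j=(\partial_j\Gamma)^\circ$ and
$\beta_j=\sum_k(\partial_j\bar\alpha_k)^\circ\,\partial/\partial\alpha_k$.
\end{proof}

\section{Multipliers}\label{sec:mult}

\begin{para}{Matrix and scalar multipliers.}
Consider the $\kk$-algebras
$$
A=\{a\in M_n(S):aL\subset L\},\qquad Z=\{z\in S:zL\subset L\}.
$$
The algebra $A$ contains $v'$ for each $v\in L$. It also contains each constant
matrix $a$ preserving $\sum\kk F_d$, since
$aF_t=(aF_d)^{(m)}(F_{t_1},\dots,F_{t_m})$. Both $A$ and $Z$ are stable under
$\partial_u$ for $u\in L$, because $(\partial_ua)v=\partial_u(av)-a\,\partial_uv$.

To produce scalars we use the theorem of Formanek~\cite{Formanek} and
Razmyslov~\cite{Razmyslov}: for each $n$ there is a multilinear polynomial
$\pi(y_1,\dots,y_m)$ over $\Q$, in noncommuting variables, whose values on
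$n\times n$ matrices over any field of characteristic zero are scalar and not
all zero. On arguments in $A$, it takes values in $Z$.
\end{para}

\begin{lemma}\label{Omega}
For an irreducible nonlinear system there is a matrix $\Omega\in M_n(S)$ with
$\det\Omega\neq0$ and $\Omega L\subset Z^n$.
\end{lemma}

\begin{proof}
The $K[[x]]$-span of $A$ is stable under the $\partial_u$ with $u\in L$, and
hence under the $\partial_j$. So the $K$-algebra spanned by $A^\circ$ contains
all Taylor coefficients of all elements of $A$. By irreducibility it is
$M_n(K)$. Matrices which are linearly independent at $x=0$ are linearly
independent, so $A$ spans $M_n(\tilde K)$, where $\tilde K$ is the fraction
field of $S$.

Choose $d$ and $j$ with $\partial_jF_d'\neq0$. Since $M_n(\tilde K)$ is simple,
it is spanned by the products $a_0(\partial_jF_d')a_1$ with $a_0,a_1\in A$. By
multilinearity we can therefore choose $a_0,\dots,a_m\in A$ so that
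$$
\omega(v)=\pi\big(a_0(\partial_vF_d')a_1,\,a_2,\dots,a_m\big)
$$
is nonzero at $v=e_j$. This $\omega$ is an $S$-linear form on $S^n$, and
$\omega(L)\subset Z$. The forms $\omega\circ a$ with $a\in A$ also map $L$ into
$Z$, and they span the dual of $\tilde K^n$. Take $n$ independent ones as the
rows of $\Omega$.
\end{proof}

\begin{lemma}\label{indep}
Let $f=(f_1,\dots,f_m)$ be power series without constant term whose Jacobian
matrix has rank $m$. There is a constant $C$ such that $\ord p(f)\leq C\ord p$
for every $p\in\kk[[t_1,\dots,t_m]]$.
\end{lemma}

\begin{proof}
Let $h$ be a nonzero $m\times m$ minor, and put $p_i=\partial p/\partial t_i$.
By Cramer's rule, $h\,p_i(f)$ lies in the ideal generated by the partial
derivatives of $p(f)$. So $\ord p(f)\leq\ord p_i(f)+\ord h+1$. Induction on
$\ord p$ gives the claim with $C=\ord h+1$.
\end{proof}

\begin{lemma}\label{running}
Let a nonredundant system be Hopf. Assume that $r=1$, or that the system is
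algebraic, or that it has a linear bound. Then there are coupling vector fields
$\beta_j$ with $(\partial_jz)^\circ=\beta_jz^\circ$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Fix $u\in L$ with $u^\circ\neq0$, and apply Proposition~\ref{crit} to the
elements $zu$. We find that on $Z$, a bound on $\ord z$ implies a bound on
$\ord z^\circ$. In particular $z\mapsto z^\circ$ is injective. With a linear
bound, we have $\ord z^\circ\leq C(\ord z+1)$.

Choose $z_1,\dots,z_s\in Z$ such that the $dz_i^\circ$ form a basis for the
$K$-span of the differentials $dz^\circ$, $z\in Z$. Choose $\beta_j$ so that
the required equation holds for $z_1,\dots,z_s$, and suppose that it fails for
some $z$. Put $f=(z_1,\dots,z_s,z)$; we may assume that $f$ has no constant
term. Along $x=0$, the vector field $\partial_j-\beta_j$ kills the $z_i$ but
not $z$. So $f$ has Jacobian rank $s+1$ in $(\alpha,x)$, and Lemma~\ref{indep}
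applies to it, whereas $f^\circ$ has rank $s$. If $s=0$, then $z^\circ=0$,
contradicting injectivity. So $s\geq1$.

{\em First case: $r=1$, or the system is algebraic.} There is a nonzero power
series $p$ with $p(f^\circ)=0$. For $r=1$, this is because $\kk[[\alpha]]$ is
finite over $\kk[[z_1^\circ]]$. For an algebraic system, the entries of
$L^\circ$ are algebraic over $\kk(\alpha)$, and hence so are the elements of
$Z^\circ$. The Jacobian criterion for algebraic dependence then gives a
polynomial $p$. Let $p_N$ be the truncation of $p$ at degree $N$. The elements
$p_N(f)\in Z$ have bounded order for large $N$, by Lemma~\ref{indep}, while
$\ord p_N(f)^\circ>N$. This is a contradiction.

{\em Second case: there is a linear bound.} The form
$\eta=dz_1^\circ\wedge\dots\wedge dz_s^\circ$ is closed and nonzero. Its Lie
derivative along the Euler field $\sum\alpha_k\,\partial/\partial\alpha_k$ is
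nonzero. By Cartan's formula, so is its contraction with that field. Hence
there are $a_1,\dots,a_s\in\kk^r$ such that some homogeneous component of
$\eta$, at the point $a_1$, is nonzero on $(a_1,\dots,a_s)$. Take linear
coordinates $\alpha=(y,w)$, with $y=(y_1,\dots,y_s)$, in which the span of the
$a_i$ is $w=0$. The coefficient $h$ of $dy_1\wedge\dots\wedge dy_s$ in $\eta$
then has $h(y,0)\neq0$.

Let $p\neq0$ be a polynomial of degree at most $N$, where $N\geq1$, and put
$g=p(f^\circ)$. Since $dg\wedge\eta=0$, each $h\,\partial g/\partial w_l$ is an
$R$-linear combination of the $\partial g/\partial y_i$. Lemma~\ref{cauchy},
the linear bound and Lemma~\ref{indep} give in turn
$$
\ord g(y,0)\leq C_1\ord g\leq C_2(\ord p(f)+1)\leq C_3N,
$$
with integer constants independent of $p$ and $N$. So the linear map sending
$p$ to $g(y,0)$ modulo $(y)^{C_3N+1}$ is injective. Comparing dimensions,
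$$
\binom{N+s+1}{s+1}\leq\binom{C_3N+s}{s},
$$
which is false for large $N$.
\end{proof}

\section{Hopf systems}\label{sec:main}

\begin{theorem}\label{main}
For an irreducible nonlinear system, the following are equivalent.
\begin{enumerate}
\item The system is Hopf with a linear bound.
\item The system has a renormalisation group.
\item The solution satisfies a Fa\`a di Bruno formula.
\end{enumerate}
If there is one coupling constant, or if the system is algebraic, then these
conditions hold if and only if the system is Hopf.
\end{theorem}

\begin{proof}
By \ref{suff} and \ref{back}, it remains to derive \eqref{RG0} from the
hypotheses of Lemma~\ref{running}. Let $\beta_j$ be as in that lemma, and let
$\Omega$ be as in Lemma~\ref{Omega}. Take a matrix $U$ with columns in $L$ and
$\det U^\circ\neq0$. Then $\det(\Omega U)$ is a nonzero element of $Z$.
Restriction to $x=0$ is injective on $Z$, so $\Omega^\circ$ is invertible
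over $K$.

Put $\epsilon_j(f)=(\partial_jf)^\circ-\beta_jf^\circ$. This operator vanishes
on $Z$ and satisfies
$\epsilon_j(fg)=\epsilon_j(f)g^\circ+f^\circ\epsilon_j(g)$. For $v\in L$ we
obtain
$$
0=\epsilon_j(\Omega v)=\epsilon_j(\Omega)\,v^\circ+\Omega^\circ\epsilon_j(v).
$$
This is \eqref{RG0}, with $\gamma_j=-(\Omega^\circ)^{-1}\epsilon_j(\Omega)$.
\end{proof}

\begin{para}{Flat pairs.}
For $u\in K^n$ put $\gamma_u=\sum u_j\gamma_j$, $\beta_u=\sum u_j\beta_j$ and
$\nabla_u=\gamma_u+\beta_u$, an operator on $K^n$. Call $(\gamma,\beta)$
{\em flat} if
$$
\rho(u,v):=[\nabla_u,\nabla_v]-\nabla_{\nabla_uv-\nabla_vu}
$$
vanishes identically. This says that $\nabla$ makes $K^n$ a pre-Lie (or
left-symmetric) algebroid~\cite{LSBC}. By the Leibniz rule, $\rho$ is
$K$-bilinear and alternating, so for $n=1$ every pair is flat. The next theorem
extends the parametrisation \eqref{rec} to systems.
\end{para}

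\begin{theorem}\label{flat}
The renormalisation group in Theorem~\ref{main} can be chosen flat. Conversely,
for each flat pair and each $p\in K^n$, there is a unique $F\in K[[x]]^n$ with
$F^\circ=p$ and $\Lambda_jF=0$ for all $j$.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{running}, complete the $dz_i^\circ$ to a basis by
some of the $d\alpha_k$, and choose the $\beta_j$ to kill these $\alpha_k$.
Each $\rho(u,v)$ is the sum of a matrix and a coupling vector field $\delta$,
which kills the same $\alpha_k$. For $u,v\in L$ we have
$(\partial_uv)^\circ=\nabla_{u^\circ}v^\circ$ and
$[\partial_u,\partial_v]=\partial_{\partial_uv-\partial_vu}$. Thus
$\rho(u^\circ,v^\circ)$ kills $L^\circ$, and by bilinearity so does every value
of $\rho$. Applying it to $w^\circ\neq0$ and to $z_i^\circ w^\circ$, with
$w\in L$, gives $\delta z_i^\circ=0$. So $\delta=0$. The matrix part vanishes
too, since $L^\circ$ spans $K^n$.

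Conversely, put $c=\gamma_ie_j-\gamma_je_i$. Flatness says that
$[\beta_i,\beta_j]=\beta_c$ and
$[\gamma_i,\gamma_j]+\beta_i(\gamma_j)-\beta_j(\gamma_i)=\gamma_c$. These
equations give $[\zeta_i,\zeta_j]=-\sum c_k\zeta_k$, and hence
$[\Lambda_i,\Lambda_j]=-\sum c_k\Lambda_k$. Start with $F=p$ and $m=0$. Suppose
that all $\Lambda_jF$ vanish modulo $(x)^m$, and let $g_j$ be their parts of
degree $m$. The commutation relation gives $\partial_ig_j=\partial_jg_i$. So
$g_j=\partial_jg$ for a unique $g$ homogeneous of degree $m+1$. Replace $F$ by
$F-g$ and continue. Each step is forced, which gives uniqueness.
\end{proof}

If the $\gamma_j$ have entries in $R$ and the $\beta_j$ have coefficients in
$\mm$, this construction preserves each power of $\mm$. Any family of vectors
$p_d$ with entries in $\mm$ and tending to zero then defines a Hopf system.

\begin{para}{Example: matrix equations.}
Let $G=1+X$ be a square matrix of unknowns, and let $M(\alpha)$ be any matrix
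of the same size over $\alpha\kk[[\alpha]]$. The system
$$
G=1+B_+\big(M(\alpha\det G)\,G\big)
$$
has the renormalisation group $\gamma_u(v)=vu$,
$\beta_u=\operatorname{tr}(u)\,\alpha\,\partial/\partial\alpha$, as one sees by
differentiating in the direction $Gu$. It therefore generates a Hopf subalgebra
of the unlabelled Connes--Kreimer Hopf algebra. Here the anomalous dimensions
do not commute.
\end{para}

For linear systems, the running coupling $\bar\alpha$ is replaced by a finite
group. A {\em change of coupling} is a continuous $\kk$-algebra automorphism of
$R$; it does not affect $\HH_X$.

\begin{theorem}\label{linear}
Let $r=1$ and let $\kk$ be algebraically closed. An irreducible linear system
is Hopf if and only if there are a change of coupling $\sigma$ of finite order
$m$, and matrices $\Gamma_l$ over $K$ depending affinely on $x$, such that
$$
\Delta X=X\otimes1+\sum_{l=0}^{m-1}\sum_t\Gamma_l(X)\,\sigma^l(X_t)\otimes t.
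$$
\end{theorem}

\begin{proof}
By Lemma~\ref{subst}, the formula says that $v=\sum\Gamma_l\,\sigma^l(v^\circ)$
for $v\in L$. This implies $\ord v\geq\ord v^\circ-C$ for a constant $C$, so
the system is Hopf.

Conversely, let it be Hopf. All $v\in L$ are affine in $x$. If all $F_d'=0$,
take $m=1$ and $\Gamma_0=1$. Otherwise choose $F_d'\neq0$. As in
Lemma~\ref{Omega}, some $z=\pi(a_0F_d'a_1,a_2,\dots)$ is nonzero, where the
$a_i$ are products of the generating matrices of~\ref{irred}. These lie in $A$
and do not involve $x$, and $F_d'$ has entries in $\mm$. So $z\in Z\cap\mm$,
and after a change of coupling $z=\alpha^m$.

By Proposition~\ref{crit}, $v^\circ\mapsto\partial_jv$ is a well-defined
continuous map $L^\circ\to R^n$. It is $\kk[z]$-linear. So it extends to a
$\kk[[z]]$-linear map on the closure of $L^\circ$, and then to a
$\kk((z))$-linear endomorphism of $K^n$. Let $\sigma$ multiply $\alpha$ by a
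primitive $m$th root of unity. By independence of characters and a dimension
count, every such endomorphism has the form $\sum_lM_{jl}\sigma^l$ with
$M_{jl}\in M_n(K)$. Thus $v=v^\circ+\sum_{j,l}x_jM_{jl}\,\sigma^l(v^\circ)$.
\end{proof}

It remains to compare $\HH_X$ with the Fa\`a di Bruno Hopf algebra, whose Lie
algebra of infinitesimal characters is $y^2\kk[[y]]\,\partial/\partial y$.

\begin{theorem}\label{codim}
For a nonlinear Hopf equation with $n=r=1$ and $X\neq0$, the Lie algebra
$\mathfrak g$ of infinitesimal characters of $\HH_X$ is isomorphic to a
subalgebra of finite codimension in $y^2\kk[[y]]\,\partial/\partial y$.
\end{theorem}

\begin{proof}
As $\HH_X$ is the symmetric algebra on $\bigcup V_N$, the map
$\phi\mapsto\phi(X)$ identifies $\mathfrak g$ with the closure of $L^\circ$ in
$R$. Take $(\gamma,\beta)$ from the proof of Theorem~\ref{main}. If $\phi,\psi$
correspond to $u,v\in L$ as in \eqref{phi}, then
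$(\phi\otimes\psi)\Delta X=(uv')^\circ=u^\circ(\gamma+\beta)v^\circ$. By
continuity, the bracket on $\mathfrak g$ is $[p,q]=p\,\beta q-q\,\beta p$. We
have $\beta\neq0$, since otherwise differentiating \eqref{RG1} gives $F_d''=0$.
So $p\mapsto p\beta$ identifies $\mathfrak g$ with a Lie algebra of vector
fields.

Let $O$ be the closure of $Z^\circ$ in $R$, so that $\mathfrak g$ is an
$O$-module. For $u\in L$ and $z\in Z$, the element
$u^\circ\beta z^\circ=(uz')^\circ$ lies in $Z^\circ\cap\mm$. So $\mathfrak g$
maps $O$ into $O\cap\mm$. Taking $z=F_d'$ with $F_d''\neq0$ shows that
$O\neq\kk$. Hence $R$ is finite over $O$, the normalisation of $O$ is
$\kk[[y]]$ for some $y\in\mm$, and $O\supset y^N\kk[[y]]$ for some $N\geq1$. It
follows that $\mathfrak g$ lies in $\kk((y))\,\partial/\partial y$ and contains
$y^M\kk[[y]]\,\partial/\partial y$ for some $M\geq2$.

Let $\xi\in\mathfrak g$ have order $k$ in $y$. If $k\leq0$, then
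$\xi^N(y^{N(1-k)})$ has a nonzero constant term, although it lies in $\mm$. If
$k=1$, then $(\operatorname{ad}\xi)^m(y^M\partial/\partial y)$ has order $M$
for all $m$. This is also impossible: an $m$-fold bracket kills the trees with
fewer than $m$ nodes, so these brackets tend to zero. Hence $k\geq2$.
\end{proof}

\begin{para}{Example: ternary and quaternary trees.}\label{notiso}
Finite codimension cannot be improved to isomorphism, even for the
Bergbauer--Kreimer equation $G=1+\alpha^2B_+(G^3)+\alpha^3B_+(G^4)$. Each $F_t$
is $F$ times one factor $F^{m-1}F^{(m)}$ for each node with $m\geq1$ children.
So with $q=\alpha^3+\alpha^4$, we have
$\mathfrak g=O_q\,q\,\partial/\partial\alpha$, where $O_q$ is the closed
algebra generated by the $q^{m-1}q^{(m)}$, derivatives now being in $\alpha$.
These have orders $2,4,6,9$, and $qq''-\frac23q'^2=2\alpha^5+\cdots$. So the
orders occurring in $\mathfrak g$ are $3,5,7,8,9,\dots$ The derived algebra
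misses the orders $3$, $5$ and $8$, whereas that of the Fa\`a di Bruno Lie
algebra has codimension $2$.
\end{para}

\section{Bialgebras of $P$-trees}\label{sec:P}

\begin{para}{Monomial systems.}
A {\em monomial system} is a separated system
$$
G_i=1+\sum_{d\in D_i}w_d\,B_+^d\big(G^{\,e_i+\mu(d)}\big),
\qquad0\neq w_d\in\mm,\quad\mu(d)\in\Q^n,
$$
with each $D_i$ nonempty. We call the weights {\em operadic} if each $w_d$ is a
scalar multiple of a monomial $\alpha^{|d|}$, and $\mu(d)=\lambda(|d|)$ for a
linear map $\lambda:\Q^r\to\Q^n$.
\end{para}

\begin{prop}\label{monomial}
Consider a strongly connected nonlinear monomial system. If the weights are
multiples of monomials, it is Hopf if and only if they are operadic. If $r=1$
and the weights are arbitrary, it is Hopf if and only if they become operadic
after a change of coupling.
\end{prop}

\begin{proof}
In both cases Theorem~\ref{main} applies. For $d\in D_i$, the equation
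$\Lambda_jF_d=0$ forces $\gamma_je_i=\gamma_{ij}e_i$ for some
$\gamma_{ij}\in K$. With $m=e_i+\mu(d)$, the equation then reads
$$
\sum_km_k\,\frac{\delta_{kj}+\gamma_{kj}x_k}{1+x_k}
=\gamma_{ij}+\frac{\beta_jw_d}{w_d}.
$$
The right-hand side does not involve $x$, and for each $k$ some $d$ has
$m_k\neq0$. So $\gamma_{kj}=\delta_{kj}$. The system is therefore Hopf
precisely when there are $\beta_j$ with
\begin{equation}\label{eigen}
\beta_jw_d=\mu_j(d)\,w_d\qquad\text{for all }j,d.
\end{equation}
Write $\beta_j=\sum_kb_{jk}\alpha_k\,\partial/\partial\alpha_k$. For monomial
weights, \eqref{eigen} says that $b_j\cdot|d|=\mu_j(d)$. These linear equations
are solvable over $K$ if and only if they are solvable over $\Q$.

If $r=1$, choose $d_0$ and $j$ with $\mu_j(d_0)\neq0$, and change the coupling
so that $w_{d_0}$ is a multiple of a monomial. Then \eqref{eigen} makes
$\beta_j$ a nonzero scalar multiple of $\alpha\,\partial/\partial\alpha$. Its
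eigenvectors $w_d$ are multiples of monomials, and we are back in the first
case.
\end{proof}

\begin{para}{Weighted Green functions.}
We follow the terminology of~\cite{Kock}. Let $P$ be a finitary polynomial
endofunctor, given by groupoids $I\leftarrow E\to B\to I$ with finite
automorphism groups and $\pi_0I=\{1,\dots,n\}$. Let $\BB_P$ be the bialgebra of
$P$-trees. For a $P$-tree $T$, let $\ell(T)\in\N^n$ count its leaves by colour.
An operation $b$ with output colour $i$ has operadic degree
$\mu(b)=\ell(b)-e_i$.

Give the operations nonzero weights $w_b\in\mm$ tending to zero, and let $w(T)$
be the product of the weights of the nodes of $T$. Summing over isomorphism
classes of $P$-trees with root colour $i$, put
$$
G_i=\sum_T\frac{|\Aut i|}{|\Aut T|}\,w(T)\,T=\sum_kg_{i,k}\,\alpha^k.
$$
The map $T\mapsto w(T)T$ commutes with $\Delta$, so the Fa\`a di Bruno formula
of~\cite{GKT} gives
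\begin{equation}\label{cuts}
\Delta G_i=\sum_T\frac{|\Aut i|}{|\Aut T|}\,w(T)\,G^{\ell(T)}\otimes T.
\end{equation}

Take $D=\pi_0B$. Removing the leaves and the root edge of a $P$-tree, while
keeping the class of each node as its label, matches cuts with cuts. It
therefore defines a bialgebra homomorphism $\BB_P\to\HH$, the labelled version
of the core map. By the main theorem of~\cite{Kock}, the groupoid $\mathbf T$
of $P$-trees satisfies $\mathbf T\simeq1+P(\mathbf T)$ over $I$, by grafting.
Taking cardinality in the fibre over $i$, we see that the images of the $G_i$
solve the monomial system with exponents $\mu(b)$ and weights
$w_b\,|\Aut i|/|\Aut b|$.
\end{para}

\begin{theorem}\label{Ptrees}
Suppose that $P$ has an operation of arity at least $2$, and that for all
colours $i,j$ some $P$-tree has root colour $i$ and a leaf of colour $j$.
Suppose that $r=1$, or that the weights are multiples of monomials. Then the
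$g_{i,k}$ generate a sub-bialgebra of $\BB_P$ if and only if the weights are
operadic, after a change of coupling when $r=1$. For operadic weights,
$$
\Delta G_i=\sum_k\alpha^k\,G^{\,e_i+\lambda(k)}\otimes g_{i,k}.
$$
\end{theorem}

\begin{proof}
If the $g_{i,k}$ generate a sub-bialgebra, so do their images in $\HH$, and
Proposition~\ref{monomial} applies. Conversely, $\ell(T)-e_i$ is the sum of the
$\mu(b)$ over the nodes of $T$. For operadic weights, every tree in $g_{i,k}$
therefore has $\ell(T)=e_i+\lambda(k)$. So \eqref{cuts} gives the formula, and
with it the sub-bialgebra.
\end{proof}

\begin{para}{Example: naked trees.}
After taking the unlabelled core there are further possibilities. Let
$P=\exp$, let $\beta=b\,\partial/\partial\alpha$ with $0\neq b\in\alpha^2R$,
and give a node with $m$ inputs the weight $w_m=\beta^m(\alpha)$. No change of
coupling makes these weights operadic, since $\mu$ is zero on unary nodes and
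nonzero on binary ones. So we get no sub-bialgebra of $\BB_P$. But the core
solves $G=1+B_+(\sum_mw_mG^m/m!)$, which satisfies \eqref{RG1} with $\gamma=0$,
and so is Hopf.
\end{para}

\section{Foissy systems}\label{sec:Foissy}

\begin{para}{Graded separated systems.}
The systems of~\cite{F10,F14,F20} have the form
\begin{equation}\label{Fsys}
X_i=\sum_{d\in D_i}\alpha^{|d|}B_+^d\big(f_d(X)\big),
\qquad f_d\in\kk[[x]],\quad f_d(0)=1.
\end{equation}
Here each $D_i$ is nonempty, $|d|\in\N^r\smallsetminus\{0\}$, and there are
finitely many labels of each degree. Systems of the shape found below occur in
those papers, as fundamental systems and their dilatations. What is new is that
there are no others, whatever the degrees and the number $r$.
\end{para}

\begin{theorem}\label{graded}
A strongly connected nonlinear system \eqref{Fsys} is Hopf if and only if there
are a partition of $\{1,\dots,n\}$ into blocks $J$, linear forms
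$y_J=\sum_{j\in J}a_jx_j$ with all $a_j\in\kk^\times$, and elements
$u_J\in\kk$ and $b_J\in\kk^r$, such that
$$
f_d=\big(1+u_{J(i)}y_{J(i)}\big)\prod_J(1+u_Jy_J)^{b_J\cdot|d|/u_J}
\qquad(d\in D_i).
$$
Here $J(i)$ is the block of $i$, and for $u_J=0$ the factor in the product
means $\exp((b_J\cdot|d|)\,y_J)$.
\end{theorem}

\begin{proof}
The system is algebraic, so it is Hopf precisely when it has a renormalisation
group. As in~\ref{monomial}, the $\gamma_j$ must be diagonal, and the equations
become
\begin{equation}\label{xi}
\xi_jf_d=(\gamma_{ij}+b_j\cdot|d|)\,f_d\quad(d\in D_i),\qquad
\xi_j=\partial_j+\sum_k\gamma_{kj}x_k\partial_k.
\end{equation}
These are linear equations over $\kk$ for the $\gamma_{kj}$ and $b_j$, which we
may therefore take to be constant.

Suppose that \eqref{xi} holds. Each family $(\partial_jf_d)_{d\in D}$ is
nonzero. Put $j$ and $l$ in the same block when their families are
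proportional over $\kk$. For suitable $a_j\neq0$, the $f_d$ are then series in
the $y_J$. They are joint eigenvectors of the $\xi_j$, so they are killed by
$[\xi_j,\xi_l]=\gamma_{jl}\partial_j-\gamma_{lj}\partial_l$. Hence
$\gamma_{jl}=0$ for $j,l$ in different blocks, and
$\gamma_{jl}a_j=\gamma_{lj}a_l$ for $j,l$ in the same block. For $j\in J$ we
now have
$$
\xi_jf_d=\Big(a_j+\sum_{k\in J}\gamma_{kj}a_kx_k\Big)
\frac{\partial f_d}{\partial y_J}.
$$
By \eqref{xi} this is a series in the $y$'s, and the last factor is nonzero for
some $d$. So $\gamma_{kj}$ is independent of $k\in J$. The relation
$\gamma_{jl}a_j=\gamma_{lj}a_l$ then gives $\gamma_{kj}=u_Ja_j$ for a constant
$u_J$. Choosing one $j\in J$ and putting $b_J=b_j/a_j$, we get
$$
(1+u_Jy_J)\frac{\partial f_d}{\partial y_J}
=\big(\delta_{J,J(i)}\,u_J+b_J\cdot|d|\big)f_d,
$$
which integrates to the stated formula.

Conversely, that formula gives \eqref{xi}, with $b_j=a_jb_{J(j)}$ and
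$\gamma_{kj}=\delta_{J(k),J(j)}\,u_{J(j)}a_j$.
\end{proof}

\begin{para}{The number of coupling constants.}
Foissy~\cite{F20} conjectures that for a field theory with enough primitive
graphs, the least rank of a grading giving a Hopf subalgebra is the number of
interactions. He proves that this number suffices, and that it is needed for
QED, $\varphi^3$ and QCD. Proposition~\ref{monomial} gives the lower bound in
general, for the system lifted to trees and with the following reading of
`enough'.

The lifted system is monomial, with one unknown for each type of vertex or
edge. A primitive graph $d$ has exponent $1$ for each vertex and $-1$ for each
internal edge. Let $\kappa_v(d)$ be its number of vertices of type $v$, minus
$1$ if $v$ is its residue. Counting half-edges gives
$\mu(d)=\sum_v\kappa_v(d)\,q_v$, where $q_v$ is $e_v$ minus half the sum of the
basis vectors of the edges at $v$. The $q_v$ are linearly independent. So a
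strongly connected nonlinear system of this kind is Hopf precisely when
$\kappa(d)$ is a linear function of $|d|$. If the $\kappa(d)$ have full rank,
then the rank of the grading is at least the number of interactions.
\end{para}

\section{Counterexamples}\label{sec:limits}

Each of the following systems is nonredundant and Hopf, but has no
renormalisation group. By~\ref{back} it satisfies no Fa\`a di Bruno formula.

\begin{para}{Example: a linear equation.}
The equation $X=\alpha B_+^1(1)+\alpha^2B_+^2(1+X)$ belongs to the second
family of~\cite{F14}. Here $L$ is spanned by the $\alpha^{2m-1}$ and the
$\alpha^{2m}(1+x)$ with $m\geq1$. So $\ord v^\circ=\ord v$ on $L$, and the
equation is Hopf with a linear bound. On these basis elements, the ratio
$(v')^\circ/v^\circ$ alternates between $0$ and $1$. Equation \eqref{RG0} would
make it an affine function of the degree.
\end{para}

\begin{para}{Example: a reducible system.}
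Let $f$ be any series with all coefficients nonzero, and consider
$$
X_1=\alpha B_+^1(1),\qquad X_2=\alpha B_+^2(f(X_1)).
$$
The solution consists of corollas, which are exceptional also in~\cite{DFY}.
The space $L$ is spanned by $\alpha e_1$ and the $\alpha^{m+1}f^{(m)}(x_1)e_2$,
so again $\ord v^\circ=\ord v$. Equation \eqref{RG0} would make
$f^{(m+1)}(0)/f^{(m)}(0)$ affine in $m$, whereas this can be any sequence of
nonzero scalars.
\end{para}

\begin{para}{Example: two coupling constants and no linear bound.}
We adapt Osgood's example~\cite{Osgood} of three formally independent series in
two variables. Take the single nonlinear equation with
$$
F=\alpha_1\Big(1+x+\alpha_2\frac{x^2}{2}+e^{\alpha_2}\frac{x^3}{6}\Big).
$$
If $t$ has $N$ nodes, of which $k$ have two children and $l$ have three, and
none has more, then $F_t$ depends only on $(N,k,l)$, and
$F_t^\circ=\alpha_1^N\alpha_2^ke^{l\alpha_2}$. These series are linearly
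independent. So restriction to $x=0$ is injective on the part of $L$ of each
degree in $\alpha_1$. As these parts are finite-dimensional, the equation is
Hopf by Proposition~\ref{crit}.

A renormalisation group, with
$\beta=b_1\alpha_1\,\partial/\partial\alpha_1+b_2\,\partial/\partial\alpha_2$,
would satisfy \eqref{rec}. For $m=0,1,2,3$ this gives
$$
1=b_1+\gamma,\qquad\alpha_2=b_1,\qquad
e^{\alpha_2}=(b_1-\gamma)\alpha_2+b_2,\qquad0=b_1+b_2-2\gamma.
$$
The first, second and fourth equations make $b_1$, $\gamma$ and $b_2$
polynomials in $\alpha_2$, contradicting the third.
\end{para}

\small
\begin{thebibliography}{99}

\bibitem{BK} C.~Bergbauer and D.~Kreimer.
{\em Hopf algebras in renormalization theory: locality and Dyson--Schwinger
equations from Hochschild cohomology}.
IRMA Lect. Math. Theor. Phys. 10 (2006). arXiv:hep-th/0506190.

\bibitem{Brouder} Ch.~Brouder.
{\em Runge--Kutta methods and renormalization}.
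Eur. Phys. J. C 12 (2000), 521--534.

\bibitem{Butcher} J.~C. Butcher.
{\em An algebraic theory of integration methods}.
Math. Comp. 26 (1972), 79--106.

\bibitem{CL} F.~Chapoton and M.~Livernet.
{\em Pre-Lie algebras and the rooted trees operad}.
Int. Math. Res. Not. (2001), 395--408.

\bibitem{CK} A.~Connes and D.~Kreimer.
{\em Hopf algebras, renormalization and noncommutative geometry}.
Comm. Math. Phys. 199 (1998), 203--242.

\bibitem{DFY} W.~T. Dugan, L.~Foissy and K.~Yeats.
{\em Sequences of trees and higher-order renormalization group equations}.
arXiv:2209.06576.

\bibitem{F08} L.~Foissy.
{\em Fa\`a di Bruno subalgebras of the Hopf algebra of planar trees from
combinatorial Dyson--Schwinger equations}.
Adv. Math. 218 (2008), 136--162.

\bibitem{F10} L.~Foissy.
{\em Classification of systems of Dyson--Schwinger equations in the Hopf
algebra of decorated rooted trees}.
Adv. Math. 224 (2010). See also arXiv:0909.0358.

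\bibitem{F14} L.~Foissy.
{\em General Dyson--Schwinger equations and systems}.
Comm. Math. Phys. 327 (2014). arXiv:1112.2606.

\bibitem{F20} L.~Foissy.
{\em Multigraded Dyson--Schwinger systems}. arXiv:1511.06859.

\bibitem{Formanek} E.~Formanek.
{\em Central polynomials for matrix rings}.
J. Algebra 23 (1972), 129--132.

\bibitem{GKT} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks.
{\em Groupoids and Fa\`a di Bruno formulae for Green functions in bialgebras of
trees}. Adv. Math. 254 (2014). arXiv:1207.6404.

\bibitem{GHK} D.~Gepner, R.~Haugseng and J.~Kock.
{\em $\infty$-Operads as analytic monads}. arXiv:1712.06469.

\bibitem{Izumi} S.~Izumi.
{\em Gabrielov's rank condition is equivalent to an inequality of reduced
orders}. Math. Ann. 276 (1986), 81--89.

\bibitem{Kock} J.~Kock.
{\em Polynomial functors and combinatorial Dyson--Schwinger equations}.
J. Math. Phys. 58 (2017). arXiv:1512.03027.

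\bibitem{KW} J.~Kock and M.~Weber.
{\em Fa\`a di Bruno for operads and internal algebras}. arXiv:1609.03276.

\bibitem{LSBC} J.~Liu, Y.~Sheng, C.~Bai and Z.~Chen.
{\em Left-symmetric algebroids}. Math. Nachr. 289 (2016).

\bibitem{OHY} N.~Olson-Harris and K.~Yeats.
{\em The algebraic structure of Dyson--Schwinger equations with multiple
insertion places}. arXiv:2501.12350.

\bibitem{Osgood} W.~F. Osgood.
{\em On functions of several complex variables}.
Trans. Amer. Math. Soc. 17 (1916), 1--8.

\bibitem{Prinz} D.~Prinz.
{\em Gauge symmetries and renormalization}. arXiv:2001.00104.

\bibitem{Razmyslov} Yu.~P. Razmyslov.
{\em On a problem of Kaplansky}.
Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 483--501.

\bibitem{vS} W.~D. van Suijlekom.
{\em The structure of renormalization Hopf algebras for gauge theories I}.
Comm. Math. Phys. 290 (2009), 291--319.

\end{thebibliography}

\end{document}
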